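# A short proof of the Wehrl inequality for holomorphic discrete series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Haastrecht and Zhang proved a sharp $L^2$–$L^{2n}$ inequality for matrix coefficients of vector-valued holomorphic discrete series and found its extremizers. We give a short, elementary proof. The inequality follows from one identity between reproducing kernels. An extremizer is identified by two barycentres, one of a measure on the domain and one of a measure on the weights. A Gaussian limit gives the constant without the classification of Hermitian groups. We also restore a dimension factor in the Bergman-space form of the inequality.

## 1. Introduction

### Known results

Wehrl-type inequalities say that coherent states have the most concentrated matrix coefficients. Lieb [Li] proved this for the Heisenberg group. For compact semisimple groups, Sugita [Su] treated even exponents, building on Delbourgo and Fox [DF], and H. Zhang [Zh] recently treated real exponents. Kulikov [Ku] obtained all convex functionals for $SU(1,1)$. The preprints [Si, GR] extend this to the scalar series of $SU(N,1)$ by isoperimetry.

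For a general Hermitian group and even exponents, the scalar case is due to G. Zhang [Z], and the vector-valued case to van Haastrecht and Zhang [HZ, Theorem 1.1]. To my knowledge, theirs is the only previous proof in this generality. All numbering and comments on [HZ] refer to its arXiv version.

### What is new

We prove the whole theorem, including the equality cases and the value of the constant, and use no lemma of [HZ]. The four main parts of that proof are replaced as follows.

| Task | In [HZ] | Here |
|---|---|---|
| The inequality | Repka's decomposition of tensor products of discrete series | One kernel identity (Step 1) |
| An extremizer is a kernel $\mathcal K(\cdot,u)x$ with $u$ in the domain | Classification of bounded point evaluations, by boundary asymptotics and the Oka–Weil theorem (Appendix B) | $u$ is a barycentre and the domain is convex (Step 2) |
| $x$ is a translate of a highest weight vector | Casimir eigenvalues, an eigenvector equation, extremal weights, and reduction to $n=2$ (Appendix A) | Schur's lemma and a barycentre of weights, for all $n$ at once (Step 3) |
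| The constant $c_G$ | Selberg's integral and three cases from the classification (Section 4) | A Gaussian limit, giving one formula (Step 5) |

The main observation is in the second row. The point $u$ is the mean of the probability measure defined by the extremizer, so no analysis at the boundary is needed. Inequality (A) below is also strictly stronger than the one printed in [HZ] whenever the series is not scalar (see Section 4).

Several ideas are borrowed. Step 1 is Aronszajn's argument for products of kernels [A], which Burbea [B] used for sharp scalar inequalities. Testing against differences of coordinates comes from [Z, HZ]. The finite-dimensional fact reproved in Step 3 goes back to Kostant and Lichtenstein (see [Lt]). The quadratic invariant used there appears in [DF, Su, HZ], and viewing a moment map as an average of weights is standard.

## 2. Setting and statement

Inner products are linear in the first variable. The normalizations are those of [HZ].

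**The group.** Let $G$ be a connected noncompact simple Lie group of Hermitian type with finite centre, and let $K$ be a maximal compact subgroup. Write $\mathfrak g^{\mathbb C}=\mathfrak p^+\oplus\mathfrak k^{\mathbb C}\oplus\mathfrak p^-$. Fix a Cartan subalgebra $\mathfrak h\subset\mathfrak k$ and positive roots $\Delta^+=\Delta_{\mathfrak k}^+\cup\Delta_{\mathfrak p}^+$, where $\Delta_{\mathfrak p}^+$ consists of the $N$ roots of $\mathfrak p^+\cong\mathbb C^N$.

Let $\rho$ be half the sum of the positive roots and $\gamma$ the highest root. The Killing form is positive definite on $i\mathfrak k$. We use it to identify weights with elements of $i\mathfrak h$, and scale it so that $(\gamma,\gamma)=2$. Put $\sigma=\sum_{\alpha\in\Delta_{\mathfrak p}^+}\alpha$. The number $p=(\sigma,\gamma)$ is the genus.

**The domain** (see [Lo] and [Ko, §§1–5]). Let $D=G/K\subset\mathbb C^N$ be the Harish-Chandra realization. The Euclidean norm is scaled so that a frame $e_1,\dots,e_r$ of primitive tripotents is orthonormal. Every $z\in\mathbb C^N$ has the form $\operatorname{Ad}(k)\sum_j s_je_j$ with $k\in K$ and unique $s_1\ge\dots\ge s_r\ge0$. The function $s_1(z)$ is a norm, and $D$ is its open unit ball.

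Let $J(g,z)\in K^{\mathbb C}$ be the canonical automorphy factor. Let $B(z,w)\in K^{\mathbb C}$ be the Bergman operator, which is holomorphic in $z$ and antiholomorphic in $w$. They satisfy
$$
J(k,z)=k,\qquad B(z,0)=1,\qquad B(g0,g0)=J(g,0)J(g,0)^*. \tag{1}
$$
On $\mathfrak p^+$ one has $\det B(z,z)=\prod_j(1-s_j^2)^p$. The invariant measure on $D$ is $d\iota=\det B(z,z)^{-1}dz$, where $dz$ is Lebesgue measure. Haar measure on $G$ is normalized by $d\iota$ and $\int_Kdk=1$.

**The representation** (see [Ko, §§3, 4, 6]). Let $(\tau,V)$ be an irreducible unitary representation of $K$, extended holomorphically to $K^{\mathbb C}$. Let $\Lambda$ be its highest weight and $v$ a unit highest weight vector. Assume Harish-Chandra's condition $(\Lambda+\rho,\gamma)<0$. Then the Hilbert space $\mathcal H=\mathcal H_\Lambda$ of holomorphic maps $f:D\to V$ with
$$
\|f\|^2=\int_D\langle\tau(B(z,z))^{-1}f(z),f(z)\rangle\,d\iota(z)<\infty
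$$
is nonzero. It carries the irreducible unitary representation
$$
(\pi_\Lambda(g)f)(z)=\tau(J(g^{-1},z))^{-1}f(g^{-1}z).
$$

Let $\mathcal K_w:V\to\mathcal H$ be the adjoint of evaluation at $w$, so that $(\mathcal K_wx)(z)=\mathcal K(z,w)x$, where $\mathcal K$ is the reproducing kernel. We use two standard facts: the $V$-valued polynomials form a dense subspace of $\mathcal H$, and
$$
\mathcal K(z,w)=\kappa_\Lambda\,\tau(B(z,w))\quad\text{for some }\kappa_\Lambda>0. \tag{2}
$$
(Rotation invariance makes the homogeneous Taylor expansion an orthogonal series. Hence $\mathcal K_0x$ is constant, and equals $\kappa_\Lambda x$ by Schur's lemma. Translating by $G$ gives (2) for $z=w$, and therefore everywhere.) In particular, regarding $x\in V$ as a constant function,
$$
\langle f,x\rangle_{\mathcal H}=\kappa_\Lambda^{-1}\langle f(0),x\rangle_V. \tag{3}
$$

**Formal degrees.** Harish-Chandra [HC, Theorems 1 and 4] proved that
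$$
\int_G|\langle\pi_\Lambda(g)f_1,f_2\rangle|^2dg=\frac{\|f_1\|^2\|f_2\|^2}{d_\Lambda},
\qquad d_\Lambda=c_G\,d^{\mathrm H}_\Lambda,
\qquad d^{\mathrm H}_\Lambda=\prod_{\alpha\in\Delta^+}\frac{|(\Lambda+\rho,\alpha)|}{(\rho,\alpha)}, \tag{4}
$$
where $c_G>0$ does not depend on $\Lambda$. We use (4) only to express the sharp constants in terms of formal degrees.

**The statement.** Let $V_{n\Lambda}\subset V^{\otimes n}$ be the irreducible $K$-module generated by $v^{\otimes n}$, and let $P$ be the orthogonal projection onto it. Since $(\Lambda,\gamma)<0$, the weight $n\Lambda$ also satisfies Harish-Chandra's condition. For $f\in\mathcal H$ put
$$
(Pf^{\otimes n})(z)=P\big(f(z)^{\otimes n}\big),\qquad F_f(g)=\langle\pi_\Lambda(g)f,v\rangle_{\mathcal H}.
$$

**Theorem.** *Let $n\ge2$ be an integer and put*
$$
C_n=\frac{d_\Lambda^{\,n}}{d_{n\Lambda}}=c_G^{\,n-1}\frac{(d^{\mathrm H}_\Lambda)^n}{d^{\mathrm H}_{n\Lambda}}.
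$$
*Then every $f\in\mathcal H_\Lambda$ satisfies*
$$
\|Pf^{\otimes n}\|^2_{\mathcal H_{n\Lambda}}\le\frac{\dim V_{n\Lambda}}{(\dim V)^n}\,C_n\,\|f\|^{2n}, \tag{A}
$$
$$
\|F_f\|_{L^{2n}(G)}^{2n}\le C_n\,\|F_f\|_{L^2(G)}^{2n}. \tag{B}
$$
*In each inequality, equality holds if and only if $f=c\,\mathcal K(\cdot,u)\tau(k)v$ for some $c\in\mathbb C$, $u\in D$ and $k\in K$. Moreover,*
$$
c_G=\pi^{-N}\prod_{\alpha\in\Delta_{\mathfrak p}^+}(\rho,\alpha). \tag{C}
$$

## 3. Proof

Steps 1–3 prove (A) and its equality cases, with the constant written as
$$
a=\kappa_\Lambda^n/\kappa_{n\Lambda}.
$$
These steps do not use the action of $G$. Step 4 identifies $a$ and shows that (B) is equivalent to (A). Step 5 proves (C).

### Step 1. The inequality

Let $\mathcal L$ be the reproducing kernel of $\mathcal H_{n\Lambda}$. The group $K^{\mathbb C}$ acts on $V_{n\Lambda}$ by the restriction of $\tau^{\otimes n}$, so (2) gives
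$$
\mathcal K(z,w)^{\otimes n}y=a\,\mathcal L(z,w)y\qquad(y\in V_{n\Lambda}).
$$
Thus the families $\mathcal L_wy$ and $a^{-1/2}\mathcal K_w^{\otimes n}y$, indexed by $w\in D$ and $y\in V_{n\Lambda}$, have the same inner products. The first family spans a dense subspace of $\mathcal H_{n\Lambda}$. Hence there is an isometry
$$
U:\mathcal H_{n\Lambda}\to\mathcal H^{\otimes n},\qquad U\mathcal L_wy=a^{-1/2}\mathcal K_w^{\otimes n}y.
$$
Pairing with $\mathcal L_wy$ computes its adjoint:
$$
\big(U^*(f_1\otimes\dots\otimes f_n)\big)(w)=a^{-1/2}P\big(f_1(w)\otimes\dots\otimes f_n(w)\big). \tag{5}
$$
Since $U$ is an isometry, we obtain $\|Pf^{\otimes n}\|^2\le a\|f\|^{2n}$, with equality exactly when
$$
f^{\otimes n}\in\operatorname{ran}U=(\ker U^*)^\perp. \tag{6}
$$

If $f=c\,\mathcal K_u\tau(k)v$, then $f^{\otimes n}=\mathcal K_u^{\otimes n}y$ with $y=(c\,\tau(k)v)^{\otimes n}\in V_{n\Lambda}$, so (6) holds. For the converse, assume (6) and normalize $\|f\|=1$.

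### Step 2. The barycentre in the domain

Consider the probability measure $d\mu=\langle\tau(B(z,z))^{-1}f(z),f(z)\rangle\,d\iota(z)$ on $D$ and its barycentre
$$
u=\int_Dz\,d\mu(z).
$$
Since $s_1$ is a norm, $s_1(u)\le\int_Ds_1\,d\mu<1$. Thus $u\in D$. The coordinates $z_j$ are bounded on $D$, so $z_jf\in\mathcal H$, and $u_j=\langle z_jf,f\rangle$.

Let $q$ be a $V$-valued polynomial. By (5), the tensor
$$
\big((z_jq)\otimes f-q\otimes(z_jf)\big)\otimes f^{\otimes(n-2)}
$$
lies in $\ker U^*$. By (6) it is orthogonal to $f^{\otimes n}$, which says that
$$
\langle(z_j-u_j)q,f\rangle=0.
$$
Every polynomial can be written as $q=q(u)+\sum_j(z_j-u_j)q_j$ with polynomials $q_j$. Put $x=\kappa_\Lambda^{-1}f(0)$. Using (3), we find
$$
\langle q,f\rangle_{\mathcal H}=\langle q(u),f\rangle_{\mathcal H}=\langle q(u),x\rangle_V=\langle q,\mathcal K_ux\rangle_{\mathcal H}.
$$
Polynomials are dense, so $f=\mathcal K_ux$.

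### Step 3. The barycentre of the weights

Let $y\in V^{\otimes n}$ satisfy $Py=0$. Regarded as a tensor of constant functions, $y$ lies in $\ker U^*$ by (5). Therefore
$$
0=\langle y,(\mathcal K_ux)^{\otimes n}\rangle_{\mathcal H^{\otimes n}}=\langle y,x^{\otimes n}\rangle_{V^{\otimes n}}.
$$
Hence $x^{\otimes n}\in V_{n\Lambda}$. We show that this forces $x\in\mathbb C\,\tau(K)v$. Rescale so that $|x|=1$.

Let $(T_l)$ be an orthonormal basis of $i\mathfrak k$, and define
$$
m(x)=\sum_l\langle\tau(T_l)x,x\rangle\,T_l\in i\mathfrak k.
$$
Then $m(\tau(k)x)=\operatorname{Ad}(k)m(x)$. Also $m(v)=\Lambda$, because root vectors map $v$ into $v^\perp$.

The operator $\Omega=\sum_l\tau(T_l)\otimes\tau(T_l)\otimes I^{\otimes(n-2)}$ commutes with $K$. By Schur's lemma, $P\Omega P$ is a scalar on $V_{n\Lambda}$. Consequently
$$
|m(x)|^2=\langle\Omega x^{\otimes n},x^{\otimes n}\rangle=\langle\Omega v^{\otimes n},v^{\otimes n}\rangle=|\Lambda|^2. \tag{7}
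$$

Every $\operatorname{Ad}(K)$-orbit in $i\mathfrak k$ meets the closed dominant chamber. After replacing $x$ by a $K$-translate, we may therefore assume that $m=m(x)$ lies in $i\mathfrak h$ and that $(m,\alpha)\ge0$ for all $\alpha\in\Delta_{\mathfrak k}^+$.

Let $x=\sum_\nu x_\nu$ be the orthogonal decomposition into weight vectors. Pairing $m$ with elements of $i\mathfrak h$ shows that $m$ is the barycentre $\sum_\nu|x_\nu|^2\nu$. Hence
$$
\beta:=\Lambda-m=\sum_\nu|x_\nu|^2(\Lambda-\nu).
$$
Each $\Lambda-\nu$ is a sum of roots in $\Delta_{\mathfrak k}^+$, so $(m,\beta)\ge0$. By (7),
$$
|m|^2=|m+\beta|^2\ge|m|^2+|\beta|^2.
$$
Thus $\beta=0$. The positive roots lie in an open half-space, so $x_\nu=0$ for every $\nu\ne\Lambda$. That is, $x\in\mathbb Cv$. Undoing the translation and the rescaling gives $f=c\,\mathcal K_u\tau(k)v$.

### Step 4. Matrix coefficients

Now let $f\in\mathcal H$ be arbitrary, and put
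$$
\tilde f(g)=(\pi_\Lambda(g)f)(0)=\tau(J(g^{-1},0))^{-1}f(g^{-1}0).
$$
By (1) and the unimodularity of $G$, we have $\int_G|\tilde f|^2dg=\|f\|^2$ and $\tilde f(kg)=\tau(k)\tilde f(g)$. Replace $g$ by $kg$ and average over $K$. Schur orthogonality for $K$ then gives
$$
\int_G|\langle\tilde f(g),v\rangle|^2dg=\frac{\|f\|^2}{\dim V}. \tag{8}
$$

By (3), $\langle\tilde f,v\rangle=\kappa_\Lambda F_f$. Let $\phi=Pf^{\otimes n}\in\mathcal H_{n\Lambda}$. Since $P$ commutes with $K^{\mathbb C}$, we have $\tilde\phi=P\tilde f^{\otimes n}$, and so $\langle\tilde\phi,v^{\otimes n}\rangle=(\kappa_\Lambda F_f)^n$. Applying (8) to $f$, and its version for $n\Lambda$ to $\phi$, yields
$$
\|F_f\|_2^2=\frac{\|f\|^2}{\kappa_\Lambda^2\dim V},\qquad
\|F_f\|_{2n}^{2n}=\frac{\|Pf^{\otimes n}\|^2}{\kappa_\Lambda^{2n}\dim V_{n\Lambda}}. \tag{9}
$$

Compare the first formula with (4), using $\|v\|_{\mathcal H}^2=\kappa_\Lambda^{-1}$. This gives
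$$
d_\Lambda=\kappa_\Lambda\dim V, \tag{10}
$$
and likewise $d_{n\Lambda}=\kappa_{n\Lambda}\dim V_{n\Lambda}$. Hence $a=C_n\dim V_{n\Lambda}/(\dim V)^n$, which is the constant in (A).

For $f\neq0$, (9) also gives
$$
\frac{\|F_f\|_{2n}^{2n}}{\|F_f\|_2^{2n}}=\frac{(\dim V)^n}{\dim V_{n\Lambda}}\cdot\frac{\|Pf^{\otimes n}\|^2}{\|f\|^{2n}}.
$$
So (B) is equivalent to (A) and has the same equality cases.

### Step 5. The constant $c_G$

Since $c_G$ does not depend on $\Lambda$, we may compute it in a limit. Take the characters $\tau=(\det\operatorname{Ad}|_{\mathfrak p^+})^{-t}$, of weight $-t\sigma$, with integers $t\to\infty$. Put $\lambda=p(t-1)$. By (3), (10) and the substitution $z\mapsto z/\sqrt\lambda$,
$$
\frac{\lambda^N}{d_{-t\sigma}}
=\lambda^N\int_D\prod_j(1-s_j^2)^\lambda\,dz
=\int_{\sqrt\lambda D}\prod_j\Big(1-\frac{s_j^2}{\lambda}\Big)^{\lambda}dz
\longrightarrow\int_{\mathbb C^N}e^{-|z|^2}dz=\pi^N.
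$$
The convergence is dominated by $e^{-|z|^2}$.

As $\sigma$ is the weight of a character of $K$, it is orthogonal to the compact roots. Every $\alpha\in\Delta_{\mathfrak p}^+$ differs from $\gamma$ by a sum of compact roots, so $(\sigma,\alpha)=p$. Therefore
$$
\frac{d^{\mathrm H}_{-t\sigma}}{\lambda^N}=\prod_{\alpha\in\Delta_{\mathfrak p}^+}\frac{pt-(\rho,\alpha)}{\lambda\,(\rho,\alpha)}\longrightarrow\prod_{\alpha\in\Delta_{\mathfrak p}^+}\frac1{(\rho,\alpha)}.
$$
The product of the two left-hand sides is $1/c_G$. This proves (C) and completes the proof of the theorem. ∎

## 4. Comparison with the constants in [HZ]

Inequality (B) and its equality cases are exactly as in [HZ]. Inequality (A) is printed there with the constant $C_n$, without the factor $\dim V_{n\Lambda}/(\dim V)^n$. This factor is at most $1$, so (A) implies the printed inequality, and the two coincide when $\dim V=1$.

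When $\dim V>1$ the factor is less than $1$, because $V_{n\Lambda}$ consists of symmetric tensors. The printed inequality is then strict for every $f\ne0$, and its equality statement requires the constant in (A). The difference comes from [HZ, Theorem 4.4], which has $\kappa_\Lambda=d_\Lambda$ in place of (10).

Here is a direct check of (10). Let $G=SU(2,1)$, so that $D$ is the unit ball of $\mathbb C^2$ and $B(z,z)=h\,(I-zz^*)$ with $h=1-|z|^2$. Take $\tau=\operatorname{Ad}|_{\mathfrak p^+}\otimes(\det\operatorname{Ad}|_{\mathfrak p^+})^{-2}$, which has dimension $2$. Then $\tau(B(z,z))^{-1}d\iota=(h^2I+h\,zz^*)\,dz$, and
$$
\kappa_\Lambda^{-1}=\int_D\big(h^2+h|z_1|^2\big)\,dz=\frac{\pi^2}{12}+\frac{\pi^2}{24}=\frac{\pi^2}{8}.
$$
On the three positive roots, $(\Lambda+\rho,\alpha)$ takes the values $2,-4,-2$, and $(\rho,\alpha)$ takes the values $1,1,2$. Thus $d_\Lambda^{\mathrm H}=8$. Both (C) and [HZ] give $c_G=2/\pi^2$. Hence $d_\Lambda=16/\pi^2=2\kappa_\Lambda$, as (10) predicts.

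Formula (C) replaces the three formulas of [HZ, Proposition 4.3]. For $Sp(r,\mathbb R)$ it gives $\pi^{-N}r!\prod_{i<j}\big(r+1-\tfrac{i+j}2\big)$. This is the value reached in the proof of that proposition, whose statement omits a factor $2^{-r(r-1)/2}$.
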